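\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand\sA{{\cal A}}
\newcommand\sB{{\cal B}}
\newcommand\sE{{\cal E}}
\newcommand\sF{{\cal F}}
\newcommand\sG{{\cal G}}
\newcommand\sJ{{\cal J}}
\newcommand\sO{{\cal O}}
\newcommand\sQ{{\cal Q}}
\newcommand\sW{{\cal W}}
\newcommand\comp{{\mathbb C}}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\newcommand\mm{{\mathfrak m}}
\newcommand\nn{{\mathfrak n}}
\newcommand\bb{{\mathfrak b}}
\newcommand\proof{\noindent{\bf Proof.\ }}
\newcommand\qed{\hspace*{\fill}Q.E.D.\par\vskip12pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{se}[theorem]{Setup}
\newenvironment{setup}{\begin{se}\rm}{\end{se}}

\begin{document}
\title{Spanned Vector Bundles and Branched Coverings of Del Pezzo Manifolds}
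\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A finite surjective morphism $f:X\to Y$ of degree $d$ between complex projective manifolds determines a vector bundle $\sE=(f_*\sO_X/\sO_Y)^*$ of rank $d-1$ on $Y$. Lazarsfeld \cite{La80} proved that $\sE(-1)$ is spanned when $Y$ is projective space. After work of Kim and Manivel (see \cite{KM99}), Du and Fang \cite{DF26} have extended this to all rational homogeneous spaces of Picard number one, using the localization theorem for Hodge modules of \cite{DV23}. For simple abelian varieties see \cite{De06}.

Less is known when $Y$ is not homogeneous. Let $Y$ be a Del Pezzo manifold of dimension $n\ge2$, so that $-K_Y=(n-1)H$ with $H$ ample, and let $b=H^n$ be its degree. Peternell and Sommese \cite[3.2, 4.2]{PS00} proved that $\sE$ is spanned if $b\ge5$. They gave counterexamples with $b=1$, and they expected spannedness for all $b\ge2$. In \cite{PS04} they showed that $\sE$ need not be ample, even on the threefold of degree five. As far as we know, the bound $b\ge5$ has not been lowered since.

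Here we settle the question for every Del Pezzo manifold. By Theorem (\ref{main}), {\em the bundle $\sE$ is spanned for all coverings of $Y$ if and only if either $b\ge3$, or $b=2$ and $n\ge3$.} Thus the expectation is correct for all smooth cubic hypersurfaces and intersections of two quadrics, and for all quartic double spaces of dimension at least three. It is false for every Del Pezzo surface of degree two. In the positive results $X$ may be any normal Cohen-Macaulay variety with finitely many nonrational singularities.

The proof in \cite{PS00} lifts sections from smooth rational curves $C$ on a Del Pezzo surface with $-K_Y-C$ nef and big. In low degree we use instead subvarieties with trivial canonical bundle which are singular at the given point. Two difficulties arise. The obstruction group for lifting sections is no longer zero, and at special points the subvariety may lie in the branch locus. In \S\ref{general} we deal with both by letting the point move. Proposition (\ref{lifting}) combines the Hodge-Riemann inequality with Koll\'ar's torsion freeness theorem to pass from general points to special ones. Moving the singular point of a divisor is a familiar device in the study of adjoint bundles \cite{AS95,EKL95}.

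In \S\ref{surfaces} we prove spannedness over surfaces of degree at least three, Theorem (\ref{cubic}), and construct the counterexamples of degree two, Theorem (\ref{counter}). These come from the family of nodal anticanonical curves, in the way that the nonample example of \cite{PS04} comes from a family of lines.

In \S\ref{solids} we treat the double cover of $\pn3$ branched along a smooth quartic. The method of \S\ref{general} suffices except at points where a plane section of the quartic has a singularity of type $E_6$, $E_7$ or $\widetilde E_7$. There we also need Skoda's division theorem. The general case follows by induction in \S\ref{manifolds}.

\tableofcontents

\section{General results on spannedness}\label{general}

We work over $\comp$. For vanishing theorems and multiplier ideals we refer to \cite{La04}, and for log canonical (lc) and Kawamata log terminal (klt) pairs to \cite{Ko97}.

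\begin{setup}\label{setup}
A {\em covering} of a projective manifold $Y$ of dimension $n\ge2$ is a finite surjective morphism $f:X\to Y$, where $X$ is irreducible, normal and Cohen-Macaulay, with finitely many nonrational singularities. Let $I\subset Y$ be the image of these singularities, and let $B\subset Y$ be the branch locus. Since $f$ is flat, we have vector bundles
$$\sA=f_*\sO_X,\qquad \sF=\sA^*=f_*\omega_X\otimes\omega_Y^{-1}=\sO_Y\oplus\sE,$$
whose formation commutes with base change. A local section $\sigma$ of $f_*\omega_X$ pairs with $a\in\sA$ by ${\rm Tr}(a\sigma)\in\omega_Y$. We write $\sF(y)$ for the fiber $\sF/\mm_y\sF$, and denote restriction by a subscript. Clearly $\sE$ is spanned at $y$ if and only if $\sF$ is.
\end{setup}

Let $\pi:\widetilde X\to X$ be a resolution, and put $\tilde f=f\circ\pi$. The quotient $\omega_X/\pi_*\omega_{\widetilde X}$ has finite length. Hence the Grauert-Riemenschneider and Kawamata-Viehweg theorems, with Serre duality, give for every ample $M$ on $Y$
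\begin{equation}\label{van}
H^i(\sF\otimes\omega_Y\otimes M)=0\quad(i>0),\qquad H^i(\sA\otimes M^{-1})=0\quad(i<n).
\end{equation}

The first lemma is the usual multiplier ideal argument. We use it to find one point at which $\sF$ is spanned.

\begin{lemma}\label{cusp}
Let $f$ be a covering of a Del Pezzo surface $Y$. Let $C\in|-K_Y|$ be reduced, with no component in $B$. If $(Y,C)$ is not lc at $y$, then $\sF$ is spanned at $y$.
\end{lemma}

\proof Let $\tau<1$ be the log canonical threshold of $C$ at $y$. Take $\pi$ to be a log resolution of $f^*C$, and put
$$\sJ=\tilde f_*\omega_{\widetilde X}(-\lfloor\tau\tilde f^*C\rfloor)\otimes\omega_Y^{-1}\subset\sF.$$
By Kawamata-Viehweg vanishing $H^1(\sJ)=0$. As $f^*C$ is reduced, $\sF/\sJ$ has finite length. It remains to see that $\sJ\subset\mm_y\sF$. Let $h$ be a local equation of $C$. For $\sigma\in\sJ_y$ and $a\in\sA_y$, the form $|{\rm Tr}(a\sigma)|^2|h|^{-2\tau}$ is integrable near $y$, whereas $|h|^{-2\tau}$ is not. So ${\rm Tr}(a\sigma)$ vanishes at $y$ for all $a$, which means that $\sigma\in\mm_y\sF$. \qed

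\begin{setup}\label{family}
Let $f$ be a covering of $Y$, and suppose that $-K_Y=(a_1+\dots+a_c)H$ with $H$ ample, $a_i>0$ and $1\le c<n$. Let $P$ be a smooth irreducible affine variety with trivial canonical bundle, and let $\gamma:P\to Y$ be a morphism. Let $\sW\subset Y\times P$ be defined by sections of the pullbacks of $a_1H,\dots,a_cH$, with projection ${\rm pr}:\sW\to P$. We assume that every fiber $W_t$ has codimension $c$ and contains $\gamma(t)$, and that the general fiber is reduced and has no component in $B$.

The inverse image $\sW'\subset X\times P$ is then Cohen-Macaulay, reduced, and flat over $P$. By adjunction $\omega_{\sW}$ is trivial, so the direct image of $\omega_{\sW'}$ on $\sW$ is the pullback $\sF_{\sW}$ of $\sF$. Let $Z\to\sW'$ be a resolution, let $\sG\subset\sF_{\sW}$ be the direct image of $\omega_Z$, and put
$$\sQ=\sF_{\sW}/\sG.$$
Thus $\sQ$ vanishes wherever $\sW'$ has only rational singularities. Its restriction $\sQ_t$ to $W_t$ is a quotient of $\sF_{W_t}$. For general $t$ the fiber $Z_t$ is a resolution of $W'_t=f^{-1}(W_t)$, and by generic base change $\sQ_t$ is the quotient of $f_*\omega_{W'_t}$ by the direct image of $\omega_{Z_t}$.
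\end{setup}

\begin{proposition}\label{lifting}
In (\ref{family}), assume that for general $t$ the bundle $\sF$ is spanned at $\gamma(t)$ and the quotient $\sQ_t$ is $\sF(\gamma(t))$. Then:
\begin{enumerate}
\item the restriction $\sF_{\sW}\to\gamma^*\sF$ to the graph of $\gamma$ factors through $\sQ$;
\item the map $H^0(Y,\sF)\otimes\sO_P\to{\rm pr}_*\sQ$ is surjective; and
\item $\sF$ is spanned at $\gamma(t)$ for every $t$ such that $\sQ_t$ has finite support.
\end{enumerate}
\end{proposition}

\proof The map $\sG\to\gamma^*\sF$ vanishes over a dense open subset of $P$, and $\gamma^*\sF$ is locally free on $P$. This gives (1).

Koll\'ar's theorem \cite[2.1]{Ko86} says that the higher direct images of the canonical sheaf of a manifold under a surjective projective morphism are torsion free. Every component of $Z$ dominates $P$. Together with Grauert-Riemenschneider vanishing, this shows that $R^1{\rm pr}_*\sG$ is torsion free. The cokernel of ${\rm pr}_*\sF_{\sW}\to{\rm pr}_*\sQ$ embeds in this sheaf, and is torsion by hypothesis. So it is zero.

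Next, the Koszul complex of $\sW$ and (\ref{van}) give an exact sequence
$$H^0(\sF)\otimes\sO_P\longrightarrow{\rm pr}_*\sF_{\sW}\stackrel{\partial}{\longrightarrow}H^c(X,\omega_X)\otimes\sO_P.$$
On the fiber over $t$, the map $H^0(\omega_{W'_t})\to H^c(\omega_X)$ is Serre dual to the restriction map on $H^{n-c}(\sO)$. To prove (2) it suffices to show that $\partial$ is surjective on ${\rm pr}_*\sG$.

Take $\pi$ to be an isomorphism over the smooth locus of $X$, and choose $Z$ so that it maps to $\widetilde X$. A form $\eta\in H^0(\Omega^{n-c}_{\widetilde X})$, wedged with a generator of $\omega_P$, gives a section $\sigma_\eta$ of ${\rm pr}_*\sG$. For $\theta\in H^{n-c}(\sO_X)$ and general $t$ we have, up to a fixed nonzero factor,
\begin{equation}\label{pairing}
\langle\partial\sigma_\eta(t),\theta\rangle=\int_{Z_t}\eta\wedge\pi^*\theta
=a_1\cdots a_c\int_{\widetilde X}\eta\wedge\pi^*\theta\wedge c_1(\tilde f^*H)^c.
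\end{equation}
For the second equality, note that the class of $Z_t$ differs from $a_1\cdots a_c(\tilde f^*H)^c$ by a cycle lying over $W'_t\cap{\rm Sing}\,X$. This set has dimension less than $n-c$, so $\pi^*\theta$ vanishes on the cycle.

By (\ref{pairing}), $\partial\sigma_\eta$ is constant in $t$. The map $\pi^*$ is injective on $H^{n-c}(\sO_X)$, being dual to the surjection $H^c(\pi_*\omega_{\widetilde X})\to H^c(\omega_X)$. Given $\theta\ne0$, let $\eta$ be the holomorphic form conjugate to $\pi^*\theta$. Then the last integral in (\ref{pairing}) is nonzero, because $c_1(\tilde f^*H)$ is represented by a semipositive form which is positive on a dense open set. Hence the $\partial\sigma_\eta$ span $H^c(\omega_X)$, proving (2).

If $\sQ_t$ has finite support, then the support of $\sQ$ is finite over a neighborhood of $t$. There ${\rm pr}_*\sQ\to\gamma^*\sF$ is surjective, and (3) follows. \qed

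The support of $\sQ$ can be bounded without knowing anything about the ramification of $f$.

\begin{lemma}\label{local}
In (\ref{family}), let $(x,t)\in\sW$ satisfy one of the following conditions:
\begin{enumerate}
\item[{\rm(a)}] $\sW\to Y$ is smooth at $(x,t)$; or
\item[{\rm(b)}] $\sW$ is a hypersurface $\Psi=0$, the fiber $W_t$ is smooth at $x$, and $\Psi(x,\cdot)$ has a critical point at $t$ with Hessian of rank at least two.
\end{enumerate}
Then the general fiber of ${\rm pr}$ does not contain $x$. If $x\notin I$, then $\sQ$ vanishes at $(x,t)$.
\end{lemma}

\proof In both cases the fiber of $\sW$ over $x$ is a proper subset of $P$. Let $x\notin I$. We show that $\sW'$ has rational singularities over $(x,t)$. In case (a) this holds because $\sW'$ is smooth over $X$ there.

In case (b), the Morse lemma with parameters gives $\Psi=t_1t_2+h(x,t_3,\dots)$ after an analytic change of coordinates over $Y$. Here $h\ne0$, since $\sW$ is smooth at $(x,t)$. So $\sW'$ is locally the hypersurface $t_1t_2+h=0$ in $\comp^2\times V$, where $V$ has rational singularities. Take a resolution $\widetilde V\to V$ on which $h$ is locally a monomial. The hypersurface with the same equation in $\comp^2\times\widetilde V$ is locally a normal toric variety, so its singularities are rational. It is proper and birational over $\sW'$. The ideal sequences of the two hypersurfaces show that the derived direct image of its structure sheaf is $\sO_{\sW'}$. Hence $\sW'$ has rational singularities. \qed

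We will verify (b) by observing that a symmetric bilinear form $\beta$ has rank at least two if there is a vector $u$ with $\beta(u,u)=0$ and $\beta(u,\cdot)\ne0$. A homogeneous polynomial $c_k$ of degree $k$ and its polarization are denoted by the same letter.

\section{Coverings over Del Pezzo surfaces}\label{surfaces}

Recall that the Gauss map of a smooth surface of degree at least two in $\pn3$ is finite. In particular all plane sections are reduced, and the second fundamental form is nondegenerate at a general point. Points where it degenerates are called parabolic. Suppose that in coordinates $(x_0:u_1:u_2:z)$ the surface is locally the graph $z=g(u)$ in the chart $x_0=1$. Then its tangent plane at the point with $u=t$ has the equation
\begin{equation}\label{tangent}
\Psi(x,t)=z-x_0g(t)-dg_t(u-x_0t)=0.
\end{equation}

\begin{theorem}\label{cubic}
Let $f:X\to Y$ be a covering of a Del Pezzo surface with $K_Y^2\ge3$. Then $\sE$ is spanned.
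\end{theorem}

\proof Fix $y\in Y$. Blowing up general points of $Y$ and their inverse images in $X$ replaces $\sF$ by its pullback. So we may assume that $Y$ is a cubic surface.

The parabolic curve of $Y$ is cut out by the Hessian. It contains no line, since on a line of $Y$ the Gauss map has degree two and only its two ramification points are parabolic. Hence the tangent section at a general parabolic point is an irreducible cuspidal cubic. There are infinitely many of these, so one of them is not in $B$. By Lemma (\ref{cusp}), $\sF$ is spanned at some point, and hence at the general point.

Let $P$ be a small affine neighborhood of $y$, let $\gamma$ be the inclusion, and let $W_t$ be the tangent section at $t$. We claim that (a) or (b) of Lemma (\ref{local}) holds at every $(x,t)\in\sW$ with $x\ne t$. As $y$ is arbitrary, it suffices to check this for $t=y$. Choose coordinates in which $y=(1:0:0:0)$ and $Y$ has the equation
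$$x_0^2z=x_0c_2(u)+c_3(u)+z\,r(u,z),$$
with $r$ quadratic. Then $g=c_2+c_3+O(|u|^4)$, and (\ref{tangent}) becomes
$$\Psi=z-2c_2(u,t)+\beta(t,t)+O(|t|^3),\qquad\beta(t,t)=x_0c_2(t,t)-3c_3(u,t,t).$$
Let $x=(x_0:u:0)\in W_y$ with $u\ne0$. If $c_2(u,\cdot)\ne0$, then (a) holds. Otherwise $c_2(u)=c_3(u)=0$, and $W_y$ contains the line through $x$ and $y$. Along this line the differential of $x_0c_2+c_3$ is a multiple of $c_3(u,u,\cdot)$. Since $W_y$ is reduced, $c_3(u,u,\cdot)\ne0$. So $W_y$ is smooth at $x$, while $\beta(u,u)=0$ and $\beta(u,\cdot)\ne0$. Thus (b) holds, and the claim is proved.

It follows that $\sQ_t$ is supported in $\{t\}\cup I$ for every $t$. For general $t$, the curve $W_t$ is irreducible, misses $I$, and has a node at $t\notin B$. Therefore $\sQ_t=\sF(t)$ for general $t$, and Proposition (\ref{lifting}) shows that $\sF$ is spanned at $y$. \qed

\begin{theorem}\label{counter}
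Let $Y$ be any Del Pezzo surface with $K_Y^2=2$, and let $R$ be the ramification curve of the anticanonical map $Y\to\pn2$. There is a covering $X\to Y$ with $X$ smooth such that $\sE$ is spanned at no point of $R$.
\end{theorem}

\proof Write $Y$ as $w^2=q$, and identify $R$ with the smooth plane quartic $q=0$. Let $\ell_t$ be the tangent line at $t\in R$, and let
$$V=\{(x,t)\in\pn2\times R: x\in\ell_t\}.$$
This is a $\pn1$-bundle over $R$, and it is finite of degree $12$ over $\pn2$. The divisor of $q$ on $V$ is $2\Delta+D$, where $\Delta$ is the section $x=t$ and $D$ is a reduced bisection. Let $X_0\to V$ be the double cover branched along $D$ defined by $\sO_{\pn2}(2)\otimes\sO_V(-\Delta)$. On $X_0$ the quartic $q$ has a square root, so we have a finite morphism $X_0\to Y$.

The curve $D$ is \'etale over $R$ except where $\ell_t$ is an ordinary bitangent or has contact of order four. In the first case $t$ is not a flex, so $\ell_t$ moves to first order at the other point of contact, and $D$ is smooth. In the second case $R$ is locally the graph of $x^4+O(x^5)$. From
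$$x^4-4t^3x+3t^4=(x-t)^2(x^2+2tx+3t^2)$$
we see that $D$ has a node. Thus $X_0$ is normal, and is smooth except for one ordinary double point over each hyperflex of $R$.

The fiber $\Phi$ of $X_0$ over a general $t\in R$ is a smooth rational curve. It is the normalization of the anticanonical curve over $\ell_t$, which has a node at $t$. So $\Phi$ contains two distinct points mapping to $t\in Y$. On the other hand,
$$K_{X_0/Y}\cdot\Phi=-2+2=0.$$
Thus $\omega_{X_0/Y}$ is trivial on $\Phi$, and a section vanishing at one of the two points vanishes at the other. Hence the direct image of $\omega_{X_0/Y}$ is not spanned at $t$. Since the locus where a bundle is not spanned is closed, it contains $R$.

If $R$ has no hyperflex, take $X=X_0$. Otherwise, the fiber of $X_0\to R$ over each hyperflex has two components, neither of which is Cartier at the double point. Let $\Lambda$ be the sum of one component from each such fiber and a sufficiently ample Cartier divisor. Then $2\Lambda$ is Cartier and very ample. A general member of $|2\Lambda|$ defines a connected double cover $X={\rm Spec}(\sO\oplus\sO(-\Lambda))$ of $X_0$. Over each double point it is the map $\comp^2\to\comp^2/\pm1$, so $X$ is smooth. The bundle $\sE$ of $X_0\to Y$ is a direct summand of that of $X\to Y$. \qed

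\section{Coverings over quartic double solids}\label{solids}

In this section $\varphi:Y\to\pn3$ is the double cover $w^2=q$, where $q=0$ is a smooth quartic surface $\Sigma$. We identify $\Sigma$ with the ramification divisor in $Y$. Here $H=\varphi^*\sO(1)$ and $-K_Y=2H$.

\begin{theorem}\label{solid}
For every covering $f:X\to Y$, the bundle $\sE$ is spanned.
\end{theorem}

The proof occupies the whole section. We treat in turn the general point of $\Sigma$, the points off $\Sigma$, and the remaining points of $\Sigma$.

\begin{lemma}\label{generic}
$\sF$ is spanned at the general point of $\Sigma$, and hence also at the general point of $Y$.
\end{lemma}

\proof Let $t\in\Sigma$ be general, and let $\ell\subset\pn3$ be a line having contact of order at least three with $\Sigma$ at $t$. A K3 surface is not covered by lines, so $\ell\not\subset\Sigma$. Since $\Sigma$ is the only component of $\Sigma\cup\varphi(B)$ through $t$, we also have $\ell\not\subset\varphi(B)$. Thus $C=\varphi^{-1}(\ell)$ is reduced, has no component in $B$, and has a cusp or a tacnode at $t$.

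Let $S$ be the inverse image of a general plane through $\ell$. It is a smooth Del Pezzo surface with $C\in|-K_S|$. The ample divisor $f^{-1}(S)$ is connected and Cohen-Macaulay. It has finitely many singular points: over $S\setminus C$ by Bertini's theorem, and over $C$ because $C\cap B$ is finite. So it is a covering of $S$, and $\sF_S$ is spanned at $t$ by Lemma (\ref{cusp}). Sections lift to $Y$, since $H^1(\sF(-H))=0$ by (\ref{van}). \qed

\begin{lemma}\label{off}
$\sF$ is spanned at every point $y\notin\Sigma$.
\end{lemma}

\proof Let $P\subset Y\setminus\Sigma$ be a small affine neighborhood of $y$, with $\gamma$ the inclusion. For $t\in P$ there is a unique quadratic form $Q_t$ on $\pn3$ such that $w-Q_t$ vanishes to order at least three at $t$. It is the homogenized second Taylor polynomial of $\sqrt q$. Let $W_t\in|2H|$ be defined by $\Psi=w-Q_t$. Then $\varphi$ identifies $W_t$ with the quartic $q=Q_t^2$. This quartic has isolated singularities, because a curve of singular points would meet $Q_t=0$, and at such a point $q$ and $dq$ would both vanish.

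Again we claim that (a) or (b) of Lemma (\ref{local}) holds whenever $x\ne t$, and again we may take $t=y$. Choose coordinates $(x_0:u)$, with $u\in\comp^3$, in which $y$ is the point $u=0$, $x_0=w=1$, and $q$ has no terms of degree exactly three in $x_0$. Write $q-Q_y^2=x_0c_3(u)+c_4(u)$. In the chart $x_0=1$ we have $2(\sqrt q-Q_y)=c_3+c_4+O(|u|^5)$. Taking second Taylor polynomials at $t$ and homogenizing, we find
$$2\Psi=2(w-Q_y)-3c_3(u,u,t)+\beta(t,t)+O(|t|^3),$$
where $\beta(t,t)=3x_0c_3(u,t,t)-6c_4(u,u,t,t)$.

Let $x\in W_y$ with $u\ne0$. If $c_3(u,u,\cdot)\ne0$, then (a) holds. Otherwise $c_3(u)=c_4(u)=0$, and the quartic contains the line through $x$ and $y$. It is not singular along this line, so $c_4(u,u,u,\cdot)\ne0$. Hence $W_y$ is smooth at $x$, while $\beta(u,u)=0$ and $\beta(u,\cdot)\ne0$. This proves the claim, and shows that each $\sQ_t$ is supported in $\{t\}\cup I$.

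Now let $t$ be general, so that $t\notin B$ and $W_t$ misses $I$. As $\sqrt q$ is not a polynomial, $W_t$ has multiplicity exactly three at $t$. Projection from $t$ shows that this normal quartic is rational. For a resolution $\rho:\widetilde W\to W_t$, the length of $\omega_{W_t}/\rho_*\omega_{\widetilde W}$ is therefore $\chi(\omega_{W_t})-\chi(\omega_{\widetilde W})=2-1=1$. A triple point of a surface in $\pn3$ is not a rational singularity, so $\rho_*\omega_{\widetilde W}=\mm_t\omega_{W_t}$. Thus $\sQ_t=\sF(t)$. Now apply Lemma (\ref{generic}) and Proposition (\ref{lifting}). \qed

From now on we fix $y\in\Sigma$. Choose coordinates $(x_0:u_1:u_2:z)$ such that $y=(1:0:0:0)$ and the tangent plane of $\Sigma$ at $y$ is $z=0$. Put $p(u)=q(1,u,0)$, and let $T\subset Y$ be the divisor $z=0$. It is reduced and irreducible, being a double plane with reduced branch curve. The functions $u_1,u_2,w$ are local coordinates on $Y$ at $y$, and $z$ is a unit times $w^2-p(u)$. Near $y$ the quartic $\Sigma$ is a graph $z=g(u)$, with $g$ a unit times $p$. For general $u\in\comp^2$, consider the germ at $t=0$ of the polar curve
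$$\psi_u(t)=g(t)+dg_t(u-t),$$
and let $\alpha_0$ be its log canonical threshold.

If $p$ has multiplicity two, then this curve is smooth. If $p$ has multiplicity three and its cubic part is not a cube, then the curve has a node. In these cases $\alpha_0=1$. Since the plane section is reduced, only three cases remain. After a linear change of $u$ they are as follows, where $p_0$ is the part of $p$ of lowest weight.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
type&$p_0$&weights of $u_1,u_2,w$&weight of $p_0$&$\psi_u=0$&$\alpha_0$\\ \hline
$E_6$&$u_1^3+u_2^4$&$4,3,6$&$12$&cusp&$5/6$\\
$E_7$&$u_1^3+u_1u_2^3$&$6,4,9$&$18$&cusp&$5/6$\\
$\widetilde E_7$&$p$&$1,1,2$&$4$&ordinary triple point&$2/3$
\end{tabular}
\end{center}
In the last case $p$ is a binary quartic with distinct roots. In all three cases the multiplier ideal of $\psi_u^\tau$ is $(t_1,t_2)$ for $\alpha_0\le\tau<1$.

Near a general point of $T$, the algebra $\sA$ is analytically a product of algebras $\sO[\zeta]/(\zeta^e-z)$, with bases $\zeta^j$, $0\le j<e$. We say that a section of $\sA_T$ has {\em order at least $\alpha$} if, at general points, it involves only those $\zeta^j$ with $j/e\ge\alpha$. We use the same words for twists of $\sA_T$, and for restrictions to the curve
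$$C=C_\lambda=\{z=0,\ u_2=\lambda u_1\}\subset T$$
with $\lambda$ general. Sections of positive order have trace zero.

\begin{lemma}\label{section}
Suppose that $\sF$ is not spanned at $y$. Then $\alpha_0<1$, and there is a nonzero $s\in H^0(T,\sA_T(H))$ which has order at least $\alpha_0$ and lies in $\mm_y\sA_T(H)$.
\end{lemma}

\proof (1) Let $U\subset\Sigma$ be a small affine neighborhood of $y$, with coordinates $t=(t_1,t_2)$ given by $u$. Put $P=U\times\comp$ and $\gamma(t,\lambda)=t$. Define $\sW$ by (\ref{tangent}) and the equation
$$u_2-x_0t_2=\lambda(u_1-x_0t_1).$$
Its fibers are the inverse images of tangent lines of $\Sigma$. At a point with $x\ne t$ the second equation determines $\lambda$, so there $\sW$ is locally the hypersurface $\Psi=0$ in $Y\times U$. The derivative of $\Psi$ in $t$ is $-d^2g_t(u-x_0t,\cdot)$. Hence $\sW\to Y$ is smooth at such a point if $t$ is not parabolic.

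For general $(t,\lambda)$, it follows that (\ref{family}) applies and that $\sQ_{(t,\lambda)}$ is supported at $t$. There the fiber has a node $w^2=v^2$, and $X$ is a disjoint union of germs $\zeta^e=w$. The conductor of the curve $\zeta^{2e}=v^2$ is $(\zeta^e,v)$, which is the ideal generated by $\mm_t$. Thus $\sQ_{(t,\lambda)}=\sF(t)$. By Lemma (\ref{generic}), the hypotheses of Proposition (\ref{lifting}) hold.

(2) We compute $\sQ$ near $(x,y,\lambda)$, where $x$ is a general point of $T$. There $\sW$ has coordinates $(u,t)$, with $z=\psi_u(t)$, and $\sW'$ is a disjoint union of cyclic covers $\zeta^e=\psi_u(t)$. The dualizing sheaf of such a cover has the basis $\zeta^{-j}du\,dt$, $0\le j<e$, which up to a factor $e$ is dual to the basis $\zeta^j$. The subsheaf $\sG$ consists of the square integrable forms. So the cover contributes
$$\bigoplus_{j=0}^{e-1}\bigl(\sO/\sJ(\psi^{j/e})\bigr)\zeta^{-j}=\bigoplus_{\alpha_0\le j/e<1}(\sO/\nn)\,\zeta^{-j}$$
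to $\sQ$, where $\sJ$ denotes the multiplier ideal and $\nn$ is the ideal of $y$ in $U$.

Let $\lambda$ be general, and write $\sQ_C=\sQ_{(y,\lambda)}$. If $\alpha_0=1$, then $\sQ_C$ has finite support, so $\sF$ is spanned at $y$, contrary to assumption. Hence $\alpha_0<1$. The support of $\nn\sQ$ is finite over a neighborhood of $(y,\lambda)$, so ${\rm pr}_*\sQ\to{\rm pr}_*(\sQ/\nn\sQ)$ is surjective there. By Proposition (\ref{lifting}) and generic base change on the $\lambda$-line,
\begin{equation}\label{onto}
H^0(Y,\sF)\longrightarrow H^0(C,\sQ_C)\quad\hbox{is surjective.}
\end{equation}

(3) Choose $0\ne\xi\in\sA(y)=\sF(y)^*$ annihilating all global sections of $\sF$. By Proposition (\ref{lifting}) it defines a map $\sQ_C\to\comp(y)$, and by (\ref{onto}) this map is zero on global sections. Since $\omega_C\cong\sO_C$, Serre duality shows that
$${\rm Ext}^1(\comp(y),\sO_C)\longrightarrow{\rm Ext}^1(\sQ_C,\sO_C)$$
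is zero. Let $\mm^{-1}$ be the dual of the ideal of $y$ in $C$. Near $y$ it is $\sO_C+\sO_C\,w/u_1$, and $w/u_1$ generates $\mm^{-1}/\sO_C\cong\comp(y)$. So $\xi$ lifts to a map $h:\sQ_C\to\mm^{-1}$, which we regard as a section of $\sA_C\otimes\mm^{-1}$.

Put $s_C=u_1h\in H^0(\sA_C(H))$. By the computation in step (2), it has order at least $\alpha_0$. Its restriction to the scheme
$$\Xi=\{u_1=u_2=z=0\}={\rm Spec}\,\comp[w]/(w^2)$$
is the nonzero element $w\xi$, which does not depend on $\lambda$.

(4) By (\ref{van}) we have $H^1(\sA_T(-H))=0$ and $H^0(\sA_C)=\comp$. Two general curves $C_1,C_2$ of the pencil meet scheme-theoretically in $\Xi$. So $s_{C_1}$ and $s_{C_2}$ glue, and extend to a section $s$ of $\sA_T(H)$. Since $s_\Xi=w\xi$, this section is nonzero and lies in $\mm_y\sA_T(H)$. Its trace is a section of $\sO_T(H)$ vanishing on $C_1+C_2$, and so is zero. For any other general $C$, the difference $s|_C-s_C$ vanishes on $\Xi$, and is therefore a constant multiple of $u_1$. Its trace is zero, so $s|_C=s_C$. Hence $s$ has order at least $\alpha_0$. \qed

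To exclude such a section we use the following consequence of Skoda's theorem \cite{Sk72}. The Koszul argument is the standard one, see \cite[\S9.6]{La04}.

\begin{lemma}\label{skoda}
Let $(\sO,\mm)$ be the local ring of a smooth point of a threefold, and let $z,N\in\sO$ be nonzero. Let $\sB$ be a normal domain, finite over $\sO$, which contains $z^\alpha$ for some rational $\alpha>0$. Suppose that an ideal $\bb\subset\sB$ satisfies $z^\alpha\bb\subset\mm\sB$ and $N\in\bb^i$ for some $i\ge1$. Then $|z|^{-2\alpha}|N|^{-6/i}$ is not integrable near the point.
\end{lemma}

\proof Let $V\to{\rm Spec}\,\sB$ be a resolution with $\bb\sO_V=\sO_V(-M)$. Generators of $\bb$ define an exact Koszul complex on $V$ whose $k$-th term is a sum of copies of $\omega_V((k-3)M)$. We have $H^{k-1}(\omega_V((k-3)M))=0$ for all $k\ge2$. For $k=2,3$ this is relative Kawamata-Viehweg vanishing, and for $k\ge4$ it holds because the fibers have dimension at most two. Hence
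$$H^0(\omega_V(-3M))\subset\bb\,H^0(\omega_V).$$

Let $\Omega$ be a generator of the canonical module of $\sO$. If the function in question were integrable, then $z^{-\alpha}\Omega$ would be a section of $\omega_V(-3M)$, because ${\rm div}\,N\ge iM$ on $V$. Then $\Omega\in z^\alpha\bb\,H^0(\omega_V)\subset\mm\,H^0(\omega_V)$. Taking the trace gives $\Omega\in\mm\,\Omega$, which is impossible. \qed

\noindent{\bf Proof of Theorem (\ref{solid}).\ } By Lemmas (\ref{off}) and (\ref{section}), we may assume that $y\in\Sigma$ is of one of the three types in the table, and that $s$ is as in Lemma (\ref{section}). Let $\alpha$ be the exact order of $s$. It is rational, and $\alpha_0\le\alpha<1$. We derive a contradiction in three steps.

(1) Lift the germ of $s$ to $\mm_y\sA_y$. Let $s_1,\dots,s_d$ be the conjugates of the lift in a finite normal extension $\sB$ of $\sO_{Y,y}$ containing $z^\alpha$. By normality the $s_j/z^\alpha$ lie in $\sB$. They generate an ideal $\bb$ with $z^\alpha\bb\subset\mm_y\sB$. As $\alpha$ is the exact order, there is an $i\ge1$ such that their $i$-th elementary symmetric function $N$ does not vanish along $T$. Since $z^{i\alpha}N\in\sO_{Y,y}$, the number $i\alpha$ is an integer and $N\in\sO_{Y,y}\cap\bb^i$.

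A different lift changes $s_j/z^\alpha$ by a multiple of $z^{1-\alpha}$, and so does not change $N|_T$. Using local lifts at all points of $T$, we see that $N|_T$ is the germ of a nonzero global section of $\sO_T(i(1-\alpha)H)$. Therefore, for general $C$,
\begin{equation}\label{bezout}
(N\cdot C)_y\le2i(1-\alpha).
\end{equation}

Use the weights in the table. Let $\kappa$ be the weight of $u_1$, and let $m$ be the weight of $\Theta=w^2-p_0$. Note that $m\ge3\kappa$. Let $N_0$ be the part of $N$ of lowest weight, and denote its weight by $ik$. In types $E_6$ and $E_7$ the curve $C$ has one branch at $y$, on which $u_1,u_2,w$ have orders $2,2,3$. In type $\widetilde E_7$ it has two branches, each with orders $1,1,2$. So a function all of whose terms have weight at least $r$ meets $C$ at $y$ with multiplicity at least $2r/\kappa$. By (\ref{bezout}), $k\le\kappa(1-\alpha)$.

Let $T_0\subset\comp^3$ be the surface $\Theta=0$, and write
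$$\tfrac3i\,{\rm div}\,N_0=\mu T_0+D,$$
where $D$ does not contain $T_0$. If $\delta$ is the weighted degree of $D$, then $m\mu+\delta=3k\le3\kappa(1-\alpha)$. We conclude that
\begin{equation}\label{bounds}
\alpha+\mu<1,\qquad\hbox{and}\qquad\delta\le2,\ 3,\ 1\quad\hbox{in types }E_6,\ E_7,\ \widetilde E_7.
\end{equation}
Only the strictness of the first inequality needs comment. Equality would force $k=\kappa(1-\alpha)$ and $N_0=a\Theta^j$ for a constant $a$. Then $N-a(w^2-p)^j$ would have only terms of weight greater than $ik$, and the same restriction to $C$ as $N$. This contradicts (\ref{bezout}).

In type $\widetilde E_7$ we make one more adjustment. Let $G\subset GL_2(\comp)$ be the finite group preserving the binary quartic $p$. Its image in $PGL_2(\comp)$ contains a Klein four group, so it has no fixed point on $\pn1$. Let $G$ act trivially on $w$. Then it acts on the henselization of $\sO_{Y,y}$, preserving the maximal ideal, the weights, and the ideal $(z)$. Pass to an \'etale neighborhood of $y$ and enlarge $\sB$. We may then replace $\bb$ by the sum of its translates, $N$ by the product of its translates, and $i$ by $|G|i$. The hypotheses of Lemma (\ref{skoda}) still hold, the numbers $k,\mu,\delta$ are unchanged, and $D$ is now $G$-invariant.

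(2) We claim that $\Delta_0=(\alpha+\mu)T_0+D$ is klt on $\comp^3\setminus\{0\}$.

The multiplicity of $D$ at any point is at most $\delta$ divided by the smallest weight. By (\ref{bounds}) it is at most $2/3$, $3/4$ and $1$ in the three types. A component of $D$ could have coefficient one only in type $\widetilde E_7$, with $D$ a plane defined by a linear form in $u$. This is excluded by invariance. An effective divisor on a manifold with multiplicities at most one and coefficients less than one is klt. So $D$ is klt.

The surface $T_0$ is smooth away from $0$, and there $D|_{T_0}$ is a combination of disjoint $\comp^*$-orbits. We show that its coefficients are at most one. In types $E_6$ and $E_7$, the surface $T_0$ is the quotient of $\comp^2$ by the binary tetrahedral or binary octahedral group, and $u_1,u_2,w$ are invariants of degree twice their weight. So $D$ pulls back to an invariant combination of lines of total degree $2\delta$, which is at most $4$, respectively $6$. The orbits of these groups on $\pn1$ have at least $4$, respectively $6$, points. In type $\widetilde E_7$, the surface $T_0$ is the cone over an elliptic curve with a polarization of degree two. The divisor defined by $D$ on this curve has degree $2\delta\le2$, and all $G$-orbits on the curve have at least two points. In each case the bound follows.

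By inversion of adjunction \cite[\S7]{Ko97}, $T_0+D$ is lc away from $0$. By (\ref{bounds}), $\Delta_0$ is a convex combination of $T_0+D$ and $D$ in which $D$ has positive weight. This proves the claim.

(3) The weighted degree of $\Delta_0$ is $m\alpha+3k\le m\alpha+3\kappa(1-\alpha)$. In the three types the right side is $12$, $18$ and $3+\alpha$, while the sums of the weights are $13$, $19$ and $4$. By step (2), the integral of $|\Theta|^{-2\alpha}|N_0|^{-6/i}$ over a weighted dyadic shell around $0$ is finite. By the comparison of weights, the integrals over successive shells form a convergent geometric series. So $\Delta_0$ is klt at $0$ as well.

Weighted rescaling gives a family of divisors whose special member is $\Delta_0$, and whose other members are isomorphic near the origin to $\alpha T+\frac3i\,{\rm div}\,N$. By semicontinuity of the log canonical threshold \cite[\S8]{Ko97}, the latter divisor is klt at $y$. That is, $|z|^{-2\alpha}|N|^{-6/i}$ is integrable near $y$. This contradicts Lemma (\ref{skoda}). \qed

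\section{Coverings over Del Pezzo manifolds of any dimension}\label{manifolds}

We need three facts from the classification of Del Pezzo manifolds \cite{Fu90}. If $b\ge3$, then $H$ is very ample. If $b=2$, then $|H|$ makes $Y$ a double cover of $\pn n$ branched along a smooth quartic. If $b=1$, then $|H|$ has a base point and $2H$ is spanned.

\begin{theorem}\label{main}
Let $Y$ be a Del Pezzo manifold of dimension $n\ge2$ and degree $b$. The following are equivalent:
\begin{enumerate}
\item either $b\ge3$, or $b=2$ and $n\ge3$;
\item $\sE$ is spanned for every finite surjective $f:X\to Y$ with $X$ irreducible, normal and Cohen-Macaulay, with finitely many nonrational singularities;
\item $\sE$ is spanned for every finite surjective $f:X\to Y$ with $X$ a connected projective manifold.
\end{enumerate}
\end{theorem}

\proof Clearly (2) implies (3). Suppose that (1) fails. If $b=n=2$, then (3) fails by Theorem (\ref{counter}). If $b=1$, we use the example of \cite{PS00}: the double cover branched along a smooth member of $|2H|$ has $\sE=H$, which is not spanned.

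To show that (1) implies (2) we argue by induction on $n$, as in \cite[4.2]{PS00}. The induction starts with Theorem (\ref{cubic}) if $b\ge3$, and with Theorem (\ref{solid}) if $b=2$. For larger $n$, let $S\in|H|$ be a general member through a given point $y$. It is a Del Pezzo manifold of dimension $n-1$ and degree $b$.

The ample divisor $f^{-1}(S)$ is connected and Cohen-Macaulay. The base locus of the system in which it moves is finite. So by Bertini's theorem it is normal with rational singularities outside a finite set. Having dimension at least two, it is normal everywhere, and so it is a covering of $S$ in the sense of (\ref{setup}). By induction $\sF_S$ is spanned. Since $H^1(\sF(-H))=0$ by (\ref{van}), $\sF$ is spanned at $y$. \qed

For $2\le b\le4$, it is shown in \cite[4.3]{PS00} that $h^0(\sE)\ne0$ if $bd\ge5$. Except on surfaces of degree two, we now have the following stronger statement.

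\begin{corollary}
Let $Y$ satisfy condition (1) of Theorem (\ref{main}), and let $f:X\to Y$ be a covering of degree $d\ge2$ with $X$ smooth. Then $h^0(\sE)\ge d$, and the ramification divisor of $f$ moves in a base point free linear system. If moreover ${\rm Pic}(Y)={\mathbb Z}$, then $\sE$ is $(n-2)$-ample.
\end{corollary}

\proof The bundle $\sE$ is spanned of rank $d-1$, and it is not trivial because $H^0(\sE^*)=0$. So $h^0(\sE)\ge d$. The line bundle $\omega_{X/Y}$ is a quotient of $f^*\sF$, and hence is spanned. Finally, by \cite[2.6]{PS04}, if ${\rm Pic}(Y)={\mathbb Z}$ and $\sE$ is spanned, then $\sE$ is $(n-2)$-ample. \qed

\end{document}
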